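\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{COUNTEREXAMPLES TO RUELLE'S INEQUALITY FROM TWO SHEARS OF THE PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Riquelme's theorem that a smooth diffeomorphism of a noncompact manifold can have any prescribed positive entropy while its Lyapunov exponents vanish. The examples are compositions of two shears of the Euclidean plane, and their derivative is the identity on the support of the invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

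Consider a $C^{1}$-diffeomorphism $f$ of a Riemannian manifold $M$, together with an invariant Borel probability measure $\mu$. The entropy $h_{\mu}(f)$ depends only on the measurable dynamics, whereas the sum $\chi^{+}$ of the positive Lyapunov exponents is read from the derivative of $f$. For compact $M$ the exponents exist almost everywhere \cite{Ose}, and Ruelle \cite{Rue} proved that
$$h_{\mu}(f)\leq \int \chi^{+}\,d\mu.$$

Beyond the compact case the inequality is known under additional hypotheses, which control the geometry of $M$ and the derivatives of $f$ around typical points; see Katok and Strelcyn \cite{KS}, Liao and Qiu \cite{LQ}, and Lian and Zhang \cite{LZ}. Riquelme \cite[Theorem 1.1]{Riq} showed that it fails in general: for each $h\in(0,\infty]$, some $C^{\infty}$-diffeomorphism of some noncompact Riemannian manifold has an invariant probability measure with entropy $h$ and zero exponents. His proof starts from a countable interval exchange given by a theorem of Arnoux, Ornstein and Weiss \cite{AOW}, suspends it under a roof with logarithmic singularities, and builds an atlas and a metric on the resulting surface. The exponents and the entropy are then found through integrability estimates, the theorems of Oseledets and Aaronson, and Abramov's formula.

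Our purpose is to prove Riquelme's theorem without any of these steps, and in the following stronger form.

\begin{theorem}\label{T1}
Let $h\in(0,\infty]$ and let $M=\R^{2}$ carry the Euclidean metric. There are an area-preserving $C^{\infty}$-diffeomorphism $f:M\to M$ and an ergodic $f$-invariant probability measure $\mu$ such that $h_{\mu}(f)=h$ and $d_{z}f=\Id$ for every $z$ in the support of $\mu$. In particular, $\mu$-almost every point is regular with all Lyapunov exponents equal to zero, and
$$0=\int\chi^{+}\,d\mu<h_{\mu}(f)=h.$$
\end{theorem}

The idea is to code a Bernoulli shift $T$ by one real number $\xi$, whose digits are counters running up Rokhlin towers. When $T$ is applied, all but finitely many digits increase by $1$. The integer part of $\xi$ says how many digits are exceptional, and the next digit records their new values. Thus $T$ and $T^{-1}$ act on $\xi$ by local translations, and two shears extend this action to the plane. The argument applies to every aperiodic system (Theorem \ref{T2}). It uses only Rokhlin's lemma and the entropy of Bernoulli shifts.

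Several ingredients have earlier sources. The plan of using local translations and letting the entropy come from infinity is Riquelme's. Turning towers into piecewise translations is the cutting and stacking method of \cite{AOW}, where ergodic flows are also realized smoothly on open surfaces. The function of Lemma \ref{height} is a variant of the tempering device of Pesin theory (see the supplement to \cite{KH}), and extending a map by two shears is Klee's trick \cite{Kle}. A related result, outside the $C^{1}$ category, is that every minimal Cantor system embeds in $\R$ with vanishing derivative \cite{BKO}.

\begin{remark}
The metric in \cite{Riq} is incomplete, and it is remarked there that passing to a complete one might change the exponents. Theorem \ref{T1} shows that the inequality fails even for a complete flat metric. On the other hand, Riquelme's construction yields a smooth measure, although his theorem does not assert this, while our measure is carried by a line.
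\end{remark}

Section 2 recalls the standard facts we need. Section 3 contains the construction, and section 4 deduces Theorem \ref{T1}.

\section{Preliminaries}

A \emph{system} $(X,\nu,T)$ consists of a standard Borel space $X$, a Borel probability measure $\nu$ and a Borel automorphism $T$ preserving $\nu$. It is \emph{aperiodic} if the periodic points form a null set. Two systems are \emph{isomorphic} if, after restriction to invariant Borel sets of full measure, they are conjugate by a measure-preserving Borel isomorphism. An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image, which is a Borel set \cite[Corollary 15.2]{Kec}. A formula containing $\pm$ stands for two formulas, one for each sign.

\subsection{Measure-theoretic entropy}
Isomorphic systems have the same entropy \cite[Theorem 4.11]{Wal}. Given a probability measure $p$ on $[0,1]$, the \emph{Bernoulli shift} with law $p$ is the shift on $([0,1]^{\Z},p^{\otimes\Z})$. It is ergodic, and it is aperiodic unless $p$ is a Dirac mass. If $p$ consists of $k$ atoms with weights $p_{1},\dots,p_{k}$, its entropy is $-\sum_{i}p_{i}\log p_{i}$ \cite[Theorem 4.26]{Wal}.

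\subsection{Lyapunov exponents}
A point $z\in M$ is \emph{regular} for $f$ if $T_{z}M$ is a direct sum of subspaces $F_{i}$ and there are numbers $\lambda_{i}$, the \emph{Lyapunov exponents} at $z$, such that
$$\lim_{n\to\pm\infty}\frac{1}{n}\log\|d_{z}f^{n}v\|=\lambda_{i}\qquad\text{for all }v\in F_{i}\setminus\{0\}.$$
We then put $\chi^{+}(z)=\sum_{\lambda_{i}>0}\lambda_{i}\dim F_{i}$.

\subsection{Rokhlin towers}
We use the following classical lemma; see \cite[Chapter 10]{CFS}.

\begin{lemma}[Rokhlin]\label{rokhlin}
Let $(X,\nu,T)$ be aperiodic, let $q\geq 1$ and let $\delta>0$. There is a Borel set $B$ such that $B,TB,\dots,T^{q-1}B$ are pairwise disjoint and their union has measure greater than $1-\delta$.
\end{lemma}

\section{Aperiodic systems as smooth dynamical systems}

Throughout this section $(X,\nu,T)$ is an aperiodic system. We say that a function $u$ \emph{determines} a function $g$ if $u(x)=u(y)$ implies $g(x)=g(y)$.

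\subsection{Construction of the coordinate}
The first lemma supplies the digits of $\xi$. It is important that the set $E$ does not depend on $g$.

\begin{lemma}\label{counter}
For every $\delta>0$ there is a Borel set $E$ with $\nu(E)\leq\delta$ and the following property. Every Borel map $g$ from $X$ to a finite set is determined by some bounded Borel function $u:X\to\{1,2,\dots\}$ satisfying
$$u(T^{\pm1}x)=u(x)\pm1\qquad\text{for all }x\notin E.$$
\end{lemma}

\begin{proof}
Take a Rokhlin tower with base $B$ and height $q\geq 4/\delta$ whose complement $R$ has measure less than $\delta/2$. The set $E=R\cup B\cup T^{q-1}B$ has measure at most $\delta/2+2/q\leq\delta$. Given $g$, let $B_{0},\dots,B_{k-1}$ be the level sets of the map $x\mapsto(g(x),g(Tx),\dots,g(T^{q-1}x))$ on $B$. Put $u=iq+j+1$ on $T^{j}B_{i}$ for $0\leq i<k$ and $0\leq j<q$. On $R$, give each level set of $g$ its own value of $u$, larger than $kq$.
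\end{proof}

For each $n\geq1$, fix a set $E_{n}$ given by Lemma \ref{counter} with $\delta=2^{-n}$. The second lemma supplies the integer part of $\xi$.

\begin{lemma}\label{height}
There is a Borel function $L:X\to\{0,1,\dots,\infty\}$, finite almost everywhere, such that for all $x\in X$,
\begin{enumerate}
\item[(a)] $x\notin E_{n}$ whenever $n>L(x)$;
\item[(b)] $L(T^{\pm1}x)\leq L(x)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L(x)$ be the least integer $\ell\geq0$ such that $T^{k}x\notin E_{n}$ for all $k\in\Z$ and all $n>\ell+|k|$, with $L(x)=\infty$ if there is none. Taking $k=0$ gives (a), and the inequality $|k\pm1|\leq|k|+1$ gives (b). Finally,
$$\nu(L>\ell)\leq\sum_{k\in\Z}\ \sum_{n>\ell+|k|}2^{-n}=3\cdot2^{-\ell},$$
which tends to $0$ as $\ell\to\infty$.
\end{proof}

The set $X_{0}=\{L<\infty\}$ has full measure, and $TX_{0}=X_{0}$ by (b).

\begin{prop}\label{coordinate}
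There are an injective Borel map $\xi:X_{0}\to\R$ and two $C^{\infty}$ functions $\varphi_{+},\varphi_{-}:\R\to\R$ such that for all $x\in X_{0}$,
\begin{equation}\label{main}
\xi(T^{\pm1}x)=\xi(x)+\varphi_{\pm}(\xi(x))\qquad\text{and}\qquad\varphi_{\pm}'(\xi(x))=0.
\end{equation}
\end{prop}

\begin{proof}
\emph{The digits.} Let $A_{1},A_{2},\dots$ be Borel sets separating the points of $X$, and put $u_{0}=L$. For $n=1,2,\dots$ in turn, use Lemma \ref{counter} to choose $u_{n}:X\to\{1,\dots,N_{n}\}$ which satisfies $u_{n}\circ T^{\pm1}=u_{n}\pm1$ outside $E_{n}$ and determines each of the functions
\begin{equation}\label{data}
\mathbf{1}_{A_{n}},\qquad \min\{L\circ T^{\pm1},n\},\qquad u_{m}\circ T^{\pm1}\quad(1\leq m<n).
\end{equation}
This is possible because together they form a map with finitely many values. Define
$$\eps_{0}=1,\qquad \eps_{n}=\frac{\eps_{n-1}}{3N_{n}},\qquad \xi(x)=\sum_{n\geq0}\eps_{n}u_{n}(x)\quad(x\in X_{0}).$$
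For $m\geq1$ we have $\eps_{m}\leq\eps_{m}u_{m}\leq\eps_{m-1}/3$, so each tail $\sum_{m>n}\eps_{m}u_{m}$ lies in $[0,\eps_{n}/2]$. In particular $L\leq\xi\leq L+1/2$. By looking at the first digit in which two points $x,y\in X_{0}$ differ, we also get
\begin{equation}\label{gap}
u_{m}(x)\neq u_{m}(y)\text{ for some }m\leq n\quad\Longrightarrow\quad|\xi(x)-\xi(y)|\geq\eps_{n}/2.
\end{equation}
Hence $\xi$ determines every $u_{n}$, and so every $\mathbf{1}_{A_{n}}$. Therefore $\xi$ is injective.

\smallskip
\emph{The displacements.} For each integer $\ell\geq0$, partition $\{L=\ell\}$ into finitely many \emph{cells} according to the values of $u_{1},\dots,u_{\ell+1}$. Let $C\subset\{L=\ell\}$ be a cell and let $x\in C$. By Lemma \ref{height}(a), $x\notin E_{n}$ for $n>\ell$, and therefore
$$\xi(T^{\pm1}x)-\xi(x)=\sum_{m=0}^{\ell}\eps_{m}\bigl(u_{m}(T^{\pm1}x)-u_{m}(x)\bigr)\pm\sum_{n>\ell}\eps_{n}.$$
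By Lemma \ref{height}(b), $u_{0}(T^{\pm1}x)=\min\{L(T^{\pm1}x),\ell+1\}$. So \eqref{data}, with $n=\ell+1$, shows that $u_{m}\circ T^{\pm1}$ is constant on $C$ for $0\leq m\leq\ell$. Thus $\xi\circ T^{\pm1}-\xi$ takes a single value $c_{\pm}(C)$ on $C$.

\smallskip
\emph{The functions $\varphi_{\pm}$.} As $C$ runs over the finitely many cells in $\{L=\ell\}$, the sets $\overline{\xi(C)}$ are compact subsets of $[\ell,\ell+1/2]$, and they are pairwise disjoint by \eqref{gap}. Choose $C^{\infty}$ functions $\rho_{C}$, equal to $1$ near $\overline{\xi(C)}$, with pairwise disjoint supports contained in $(\ell-1/4,\ell+3/4)$. Do this for every $\ell$, and set
$$\varphi_{\pm}=\sum_{C}c_{\pm}(C)\,\rho_{C}.$$
The sum is locally finite, so $\varphi_{\pm}$ is $C^{\infty}$. It equals $c_{\pm}(C)$ on a neighbourhood of $\xi(C)$, which gives \eqref{main}.
\end{proof}

\subsection{The diffeomorphism and the invariant measure}

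\begin{theorem}\label{T2}
Every aperiodic system $(X,\nu,T)$ is isomorphic to a system $(\R^{2},\mu,f)$ in which $f$ is an area-preserving $C^{\infty}$-diffeomorphism and $d_{z}f=\Id$ for every $z$ in the support of $\mu$.
\end{theorem}

\begin{proof}
With the notation of Proposition \ref{coordinate}, the shears
$$H(s,t)=(s+\varphi_{+}(t),\,t)\qquad\text{and}\qquad V(s,t)=(s,\,t+\varphi_{-}(s))$$
are area-preserving $C^{\infty}$-diffeomorphisms of $\R^{2}$. Define
$$f=V^{-1}\circ H,\qquad \Phi(x)=(\xi(x),\xi(x))\quad(x\in X_{0}),\qquad \mu=\Phi_{*}\nu.$$
Applying \eqref{main} at $x$ and at $Tx$, we find
$$H(\Phi(x))=(\xi(Tx),\xi(x))=V(\Phi(Tx)),$$
that is, $f\circ\Phi=\Phi\circ T$. As $\Phi$ is Borel and injective, the set $\Gamma=\Phi(X_{0})$ is Borel, $f(\Gamma)=\Gamma$, the measure $\mu$ is $f$-invariant, and $\Phi$ is an isomorphism of systems.

By the second identity in \eqref{main}, $dH=dV=\Id$ at every point of $\Gamma$. Hence $d_{z}f=(d_{f(z)}V)^{-1}d_{z}H=\Id$ for $z\in\Gamma$. By continuity the same holds on $\overline{\Gamma}$, which contains the support of $\mu$.
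\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Choice of the entropy}
If $h<\infty$, take $k$ with $\log k\geq h$. By the intermediate value theorem there is a law $p$ with at most $k$ atoms, of total mass one, for which $-\sum_{i}p_{i}\log p_{i}=h$. It is not a Dirac mass, since $h>0$. If $h=\infty$, let $p$ be Lebesgue measure. The Bernoulli shift with this law has the uniform shift on $k$ symbols as a factor for every $k$, so its entropy is infinite.

In both cases we have an ergodic aperiodic system of entropy $h$. Let $(\R^{2},\mu,f)$ be its model given by Theorem \ref{T2}. Then $\mu$ is ergodic and $h_{\mu}(f)=h$.

\subsection{Computation of Lyapunov exponents}
The support of $\mu$ has full measure and is invariant under $f$ and $f^{-1}$. For each of its points $z$, the chain rule gives $d_{z}f^{n}=\Id$ for all $n\in\Z$. Thus $\|d_{z}f^{n}v\|=\|v\|$ for all $v$ and $n$, so $z$ is regular and its only Lyapunov exponent is $0$. This proves Theorem \ref{T1}.\qed

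\begin{remark}
The functions $\log^{+}\|df\|$ and $\log^{+}\|df^{-1}\|$ vanish $\mu$-almost everywhere. So, as in \cite{Riq}, the integrability hypotheses of Oseledets' theorem are satisfied.
\end{remark}

\begin{remark}
One can avoid Rokhlin's lemma and at the same time use a single diffeomorphism for all $h$. Let $\Z_{2}$ denote the $2$-adic integers with Haar measure, and let $T$ be the product of a Bernoulli shift with law $p$ and the rotation $a\mapsto a+1$ of $\Z_{2}$. This system has the same entropy as the shift \cite[Chapter 4]{Wal}. The set $[0,1]^{\Z}\times2^{m}\Z_{2}$ is the base of a tower of height $2^{m}$ which fills the whole space. If these towers are used in Lemma \ref{counter}, then none of $E_{n}$, $L$, $u_{n}$, $\xi$, $f$ depends on $p$. Letting $p$ vary gives invariant measures of every entropy $h\in(0,\infty]$ for the same $f$, all with zero exponents.
\end{remark}

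\end{document}
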